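# Condition (T) and the trapping exponent in all elliptic i.i.d. environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** For random walks in i.i.d. elliptic environments on $\mathbb Z^d$, $d\ge2$, we prove that the polynomial condition $(P)_M$ with $M\ge 6d$ is equivalent to Sznitman's condition $(T)$. No integrability of the transition probabilities is assumed. Under these conditions we identify the exact moment exponent of the regeneration time. This decides ballisticity and the central limit theorems except at the critical values. We also disprove the conjecture of Fribergh and Kious that the exit time from a unit hypercube decides ballisticity.

## 1. Introduction

Let $d\ge2$, and let $U$ be the set of unit vectors of $\mathbb Z^d$. The probability vectors $(\omega(x,e))_{e\in U}$, $x\in\mathbb Z^d$, are i.i.d. with law $\mu$ under $\mathbb P$. We always assume *ellipticity*: $\omega(x,e)>0$ almost surely. The quenched and annealed laws of the walk $X$ are $P_{x,\omega}$ and $P_x$.

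We write $|x|$ for the sup norm, $B(x,r)$ for the corresponding lattice ball, and $B_n=B(0,n)$. The exit time from a set $A$ is $T_A$, and $H_x\ge0$ is the hitting time of $x$. Let $G$ be the quenched expected number of visits to $0$ by the walk started at $0$. Let $G_n$ be the same quantity for the walk stopped at $T_{B_n}$.

Fix an orthonormal basis $\ell=\ell_1,\dots,\ell_d$ of $\mathbb R^d$. For $\gamma\in(0,1]$, condition $(T)_\gamma$ says that for all unit vectors $\ell'$ near $\ell$,
$$\limsup_{L\to\infty}L^{-\gamma}\log P_0\big(X\text{ leaves }\{|x\cdot\ell'|\le L\}\text{ on the negative side}\big)<0 .$$
Condition $(T)$ is $(T)_1$, and $(T')$ means $(T)_\gamma$ for all $\gamma<1$. Put
$$Q=\{x\in\mathbb Z^d:|x\cdot\ell|<L,\ |x\cdot\ell_i|<\tilde L\text{ for }i\ge2\},\qquad \operatorname{err}(L,\tilde L)=P_0(X_{T_Q}\cdot\ell<L).$$
Condition $(P)_M$ holds at scale $L$ if $\operatorname{err}(L,\tilde L)\le L^{-M}$ for some $\tilde L\le70L^3$. Condition $(E)_0$ says that $\mathbb E[\omega(0,e)^{-\alpha}]<\infty$ for all $e$ and some $\alpha>0$.

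### Previous results

In *uniformly* elliptic environments, $(T)$, $(T')$ and $(P)_{15d+5}$ are equivalent, by work of Sznitman [S1, S2], Berger, Drewitz and Ramírez [BDR], and Guerra and Ramírez [GR]. A preprint of Guerra [Gu] lowers the polynomial degree to $d-1$. A preprint of OpenAI [O] proves that directional transience implies ballisticity. Both also assume uniform ellipticity.

Without uniform ellipticity, Campos and Ramírez [CR] proved that $(P)_{15d+5}$ is equivalent to $(T')$ under $(E)_0$. They also gave moment criteria for ballisticity and for central limit theorems. These criteria were improved by Bouchet, Ramírez and Sabot [BRS], Fribergh and Kious [FK], and Ramírez and Ribeiro [RR]. The most general is that of [RR]: under $(E)_0$ and the polynomial condition, the walk is ballistic if $E_0T_{B_R}^{1+\epsilon}<\infty$ for some $\epsilon>0$ and a sufficiently large $R$. All these results require $(E)_0$.

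Fribergh and Kious showed that a directionally transient walk has zero speed if the exit time from $\{0,1\}^d$ is not integrable. They conjectured the converse. Whether the converse holds under $(P)_M$ is posed as an open question in [RR].

### New results

Set $N=9^d$ and $\delta_d=1/(6N)$. Every elliptic law satisfies
$$\mathbb P\big(\min_e\omega(0,e)<\kappa\big)\le\delta_d \tag{1}$$
for some $\kappa\in(0,1)$. Fix such a $\kappa$.

**Theorem 1.** There is $L_*=L_*(d,\kappa)$ such that, for every elliptic law satisfying (1), the following are equivalent.

1. $\operatorname{err}(L,\tilde L)\le L^{-2}\tilde L^{1-2d}$ for some $L\ge L_*$ and $\tilde L\in[L,70L^3]$.
2. $(P)_M$ holds at some scale $L\ge L_*$, for some $M\ge6d$.
3. $(T)_\gamma$ holds for some $\gamma\in(0,1]$.
4. $(T)$ holds.

Moreover, the laws satisfying $(T)$ form a weakly open subset of the elliptic laws.

Compared with [CR, Theorem 1.1], this removes $(E)_0$, strengthens $(T')$ to $(T)$, and lowers $15d+5$ to $6d$.

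Next define the *trapping exponent*
$$p_*=\sup\Big\{p\ge0:\ \limsup_{n\to\infty}\tfrac1n\log E_0\big[T_{B_n}^p\big]<\infty\Big\}\in[0,\infty].$$
Exponential growth is allowed here, so one can bound $p_*$ from below by forcing the walk along paths. For example, uniform ellipticity gives $p_*=\infty$.

Let $\tau$ be the first regeneration time in direction $\ell$, recalled in Section 4. Let $\bar P$ be $P_0$ conditioned on $X_k\cdot\ell\ge0$ for all $k$.

**Theorem 2.** Assume one of the conditions of Theorem 1.

(a) Each of $E_0\tau^p$, $\bar E\tau^p$ and $\mathbb EG^p$ is finite for $0<p<p_*$ and infinite for $p>p_*$.

(b) The velocity $v=\lim X_n/n$ satisfies $v\cdot\ell>0$ if $p_*>1$, and $v=0$ if $p_*<1$. In all cases $\liminf_n\log|X_n|/\log n=\min(1,p_*)$ almost surely.

(c) If $p_*>2$, then $n^{-1/2}(X_{\lfloor nt\rfloor}-ntv)_{t\ge0}$ converges in law to a nondegenerate Brownian motion, both under $P_0$ and under $P_{0,\omega}$ for almost every $\omega$. If $p_*<2$, both statements fail.

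Proposition 8 gives single-site lower bounds for $p_*$. With Theorem 2, they recover [CR, Theorem 1.2] and also cover laws that violate $(E)_0$.

The last theorem shows that no fixed box can replace the sequence of boxes in the definition of $p_*$.

**Theorem 3.** There are elliptic laws satisfying $(T)$ and having zero speed, of each of the following kinds. The exit time bounds hold from every starting point.

(a) For any given $d\ge2$, $n$ and $p$: $(E)_0$ holds, and the exit time from $\{1,\dots,n\}^d$ has a finite annealed $p$-th moment.

(b) For any $d\ge2$: the exit time from every finite set has all annealed moments, and yet $p_*=0$.

(c) For any $d\ge3$: the small transition probabilities are mixtures of exact power laws, and the exit time from $\{0,1\}^d$ is integrable.

Thus the Fribergh–Kious conjecture is false in every dimension $d\ge2$.

We do not weaken the polynomial condition to directional transience, and we do not settle the critical cases $p_*=1$ and $p_*=2$.

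The proof of Theorem 1 replaces multiscale renormalization by a one-scale Peierls argument on spanning forests. Several other ingredients are borrowed. Treating badly elliptic sites as percolation holes is familiar from conductance models; see [F]. A covering argument comes from greedy lattice animals [CGGK]. Many disjoint escape routes are used in [S1, CR, FK].

Constants $c,C>0$ may change from line to line.

## 2. Holes and a Harnack inequality

Unless stated otherwise, *connected* refers to the adjacency $|x-y|=1$. By traversing a spanning tree, one sees that at most $N^k$ connected sets of $k$ points contain a given point.

Call $x$ *closed* if $\min_e\omega(x,e)<\kappa$, and *open* otherwise. Let $\delta\le\delta_d$ be the probability of being closed. A *hole* is a connected component of closed sites. Since $N\delta<1$, all holes are almost surely finite.

For a finite set $\Lambda$, let $Y_h(\Lambda)$ be the total size of the holes that meet $\Lambda$ and have at least $h$ sites. For a finite connected set $\Gamma$, let $\bar\Gamma$ be the union of $\Gamma$ and all holes within distance $1$ of it.

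**Lemma 4.** For integers $h\ge1$ and reals $k\ge|\Gamma|$,
$$\mathbb P(Y_h(\Lambda)>0)\le|\Lambda|(N\delta)^h,\qquad \mathbb E e^{Y_h(\Lambda)}\le\exp(2^{1-h}|\Lambda|),\qquad \mathbb P\big(|\bar\Gamma|>(3^d+2)k\big)\le e^{-k}.$$
The first event depends only on sites within distance $h$ of $\Lambda$. The last depends only on sites within distance $(3^d+2)k+1$ of $\Gamma$.

*Proof.* The first event says that some connected set of exactly $h$ closed sites meets $\Lambda$. This gives its bound and its range of dependence.

For the second bound, sum over all families of disjoint connected sets $A$ that meet $\Lambda$ and have $|A|\ge h$:
$$\mathbb Ee^{Y_h(\Lambda)}\le\prod_A\big(1+(e\delta)^{|A|}\big)\le\exp\Big(|\Lambda|\sum_{j\ge h}(eN\delta)^j\Big)\le\exp(2^{1-h}|\Lambda|).$$
The third bound follows by Markov's inequality, with $h=1$ and $\Lambda$ the $1$-neighbourhood of $\Gamma$. Its event is decided by exploring $\bar\Gamma$ outwards from $\Gamma$ until the exploration ends or the size bound is exceeded. ∎

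A function $u$ is *superharmonic* at $x$ if $u(x)\ge\sum_e\omega(x,e)u(x+e)$, and *harmonic* at $x$ if equality holds.

**Lemma 5.** Let $\Gamma$ be finite and connected, and put $\lambda=\kappa^{3^d|\bar\Gamma|}$. Let $u\ge0$ be superharmonic at all sites within distance $1$ of the convex hull of $\bar\Gamma$.

(a) There is a site $y$ with $y\cdot\ell>\max_{x\in\Gamma}x\cdot\ell$ and $\min_\Gamma u\ge\lambda u(y)$.

(b) If $u$ is harmonic at those sites, then $\min_\Gamma u\ge\lambda\max_\Gamma u$.

*Proof.* Let $S$ be the set of sites at distance $1$ from $\bar\Gamma$ that can be joined to infinity by a nearest-neighbour path avoiding $\bar\Gamma$. All sites of $S$ are open, and $|S|\le3^d|\bar\Gamma|$. We use the fact that for $d\ge2$ this exterior boundary of a finite connected set is nearest-neighbour connected ([K, Lemma 2.23]; see also [Ti]). Since $u(x)\ge\kappa u(x+e)$ for $x\in S$, we get $\min_Su\ge\lambda\max_Su$.

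By ellipticity, the walk started in $\Gamma$ leaves the convex hull of $\bar\Gamma$ almost surely. It hits $S$ no later than that time. Optional stopping gives $\min_\Gamma u\ge\min_Su$. In the harmonic case it also gives $\max_\Gamma u\le\max_Su$. For (a), take $y\in S$ maximizing $y\cdot\ell$. ∎

The constant $\lambda$ does not depend on the transition probabilities inside the holes. This is why $(E)_0$ will not be needed.

## 3. Proof of Theorem 1

**Proposition 6.** Under condition 1 of Theorem 1, there are $\epsilon,c,C>0$ such that for all $n$,
$$P_0\big(\exists k:\ |X_k|\ge n,\ X_k\cdot\ell\le\epsilon|X_k|\big)\le Ce^{-cn}. \tag{2}$$

*Proof.* A number $q=q(d,\kappa)\in(0,1/2)$ will be chosen in Step 6. We take $L_*$ large in terms of $d$ and $q$. Until the last paragraph of the proof, $C,C_1,C_2$ depend only on $d$. Put
$$h=\lceil\log^2L\rceil,\qquad r=\lceil h\tilde L\rceil.$$

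**Step 1: blocks.** Define $z(x)\in\mathbb Z^d$ by $z_1(x)=\lfloor x\cdot\ell/L\rfloor$ and $z_i(x)=\lfloor x\cdot\ell_i/\tilde L\rfloor$ for $i\ge2$. The *block* $z$ consists of the sites with $z(x)=z$. It has at most $CL\tilde L^{d-1}$ sites. Distances and connectivity between blocks refer to their indices.

A block is *bad* if it meets a hole with at least $h$ sites, or if it contains a site $x$ with
$$P_{x,\omega}\big((X_{T_{x+Q}}-x)\cdot\ell<L\big)>q.$$
Otherwise it is *good*. Blocks at mutual distances at least $3$ have independent states. By Markov's inequality and Lemma 4, a block is bad with probability at most
$$CL\tilde L^{d-1}\big(q^{-1}L^{-2}\tilde L^{1-2d}+2^{-h}\big)\le r^{-d}.$$

**Step 2: bad blocks are sparse.** For $n\ge r$, let $\mathcal E_n$ be the following event: for every integer $k\ge n$ and every connected set $A\ni0$ of at most $k$ blocks,
$$\#\{\text{bad blocks in }A\}\le C_1k/r,\qquad Y_h(A)\le C_1k. \tag{3}$$
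We claim that $\mathbb P(\mathcal E_n^c)\le\sum_{k\ge n}2e^{-k/r}$ for a suitable $C_1$.

For the first inequality, tile the block lattice by cubes of side $r$. Traverse $A$ from $0$ by a walk of at most $2k$ steps, and record its cube every $r$ steps. Successive recorded cubes are equal or adjacent. Together with their neighbours they cover $A$. So $A$ lies in one of at most $3^{2dk/r}$ deterministic sets $A'$, each of at most $Cr^{d-1}k$ blocks. Hölder's inequality over the $3^d$ residue classes modulo $3$ gives
$$\mathbb E\exp\big(\#\{\text{bad blocks in }A'\}\big)\le\exp(Cr^{-d}|A'|)\le e^{Ck/r}.$$

For the second inequality we may assume $|A|=k$. There are at most $N^k$ choices of $A$, and $\mathbb Ee^{Y_h(A)}\le e^k$ by Lemma 4. Markov's inequality and union bounds prove the claim.

We may assume $r\ge500C_1$. Fix $n\ge\max(r,300)$ and $\omega\in\mathcal E_n$. Let
$$\mathcal T=\{z:|z|\ge n,\ z_1\le|z|/4\}.$$
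We will prove that
$$P_{0,\omega}(X\text{ visits a block of }\mathcal T)\le2^{-n/3}. \tag{4}$$

**Step 3: a Markov chain on cells.** A *cell* is either one good block or a connected component of bad blocks. By (3), all cells are finite. A cell $Z$ has *size* $|Z|$, its number of blocks, and *height* $t(Z)=\max_{z\in Z}z_1$.

Call $Z$ a *target* if $\operatorname{dist}(Z,\mathcal T)\le2|Z|$. By (3), the cell $Z_0$ containing the origin has size less than $n/3$, so it is not a target.

Let $\Lambda\supset Z_0$ be a finite union of cells, and let $V$ be the set of its non-target cells. All cells outside $V$ will be absorbing. Let $\phi(x)$ be the quenched probability, from $x$, of visiting $\mathcal T$ before $T_\Lambda$.

For $Z\in V$, choose a site $x_Z$ maximizing $\phi$ on $Z$. Run the walk from $x_Z$ and stop it as follows.

- If $Z$ is good, stop on leaving $x_Z+Q$.
- If $Z$ is bad, stop when $z_1(X)>t(Z)$ or $|z(X)-z(x_Z)|>|Z|$.

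Let $\Pi(Z,Z')$ be the probability of stopping in the cell $Z'$. The stopped walk stays within block distance $2|Z|$ of $z(x_Z)$. Hence $\Pi(Z,Z')>0$ implies
$$\operatorname{dist}(Z,Z')\le2|Z|,\qquad t(Z')\ge t(Z)-3|Z|. \tag{5}$$

The stopped walk also avoids $\mathcal T$, and $\phi$ is subharmonic off $\mathcal T$. Therefore
$$\max_Z\phi\le\sum_{Z'}\Pi(Z,Z')\max_{Z'}\phi. \tag{6}$$

Call an arrow $Z\to Z'$ *forward* if $t(Z')>t(Z)$. Let $f(Z)$ be the $\Pi$-probability of a forward arrow from $Z$. We claim that
$$f(Z)\ge1-q\quad(Z\text{ good}),\qquad f(Z)\ge\kappa^{C(r|Z|+Y_h(Z))}\quad(Z\text{ bad}). \tag{7}$$
The first bound follows from the definition of a good block.

For the second, join $x_Z$ to a site with $z_1>t(Z)$ by a lattice path $\Gamma$ of at most $C\tilde L|Z|$ sites, staying within lattice distance $C$ of $Z$. Consider a hole of size at least $h$ within distance $1$ of $\Gamma$. The blocks it meets are bad and connected, and one of them is in or adjacent to $Z$. So this hole lies in $Z$. Counting the smaller holes separately gives
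$$|\bar\Gamma|\le Ch|\Gamma|+Y_h(Z)\le Cr|Z|+Y_h(Z).$$
Moreover, $\bar\Gamma$ lies within lattice distance $Ch\ll L$ of $Z$. Since $Z$ has block diameter at most $|Z|-1$, the $1$-neighbourhood of the convex hull of $\bar\Gamma$ lies in $\{y:|z(y)-z(x_Z)|\le|Z|\}$. On this region, the probability from $y$ of stopping with $z_1>t(Z)$ is superharmonic. It equals $1$ wherever $z_1(y)>t(Z)$. Lemma 5(a) now gives (7).

Since $V$ is finite and $f>0$, the chain $\Pi$ is absorbed almost surely. Also $\phi$ vanishes on absorbing cells that are not targets. By (6), $\phi(0)$ is at most the probability that the chain started at $Z_0$ is absorbed at a target.

**Step 4: switching arrows.** Choose one outgoing arrow at each $Z\in V$, independently, with law $\Pi(Z,\cdot)$. Call the configuration *acyclic* if it has no directed cycle; loops count as cycles. By Wilson's theorem [W], conditionally on acyclicity the arrow path from $Z_0$ has the law of the loop erasure of the chain. In particular its endpoint has the absorption law, so
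$$\phi(0)\le\frac{\Pr(\text{acyclic, and the path from }Z_0\text{ ends at a target})}{\Pr(\text{acyclic})}. \tag{8}$$

Generate the arrow at $Z$ from three independent variables:

- an arrow $\Phi(Z)$, with law $\Pi(Z,\cdot)$ conditioned to be forward;
- an arrow $\Psi(Z)$, with the same law conditioned not to be forward (take $\Psi(Z)=\Phi(Z)$ if $f(Z)=1$);
- a coin $\sigma(Z)\in\{0,1\}$, equal to $0$ with probability $f(Z)$.

Use $\Phi(Z)$ if $\sigma(Z)=0$, and $\Psi(Z)$ otherwise. Condition on $(\Phi,\Psi)$. These arrows form a directed graph of out-degree at most two.

Take a coin configuration $\sigma$ of positive probability contributing to the numerator of (8). Modify it by the following procedure.

1. Let $W$ be the set of cells on the path from $Z_0$, including its terminal cell. Set all coins in $W$ to $0$.
2. If the current configuration has a cycle, choose one by a fixed rule. Add its cells to $W$ and set their coins to $0$. Repeat.

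Every cycle contains a non-forward arrow. So the procedure ends, at an acyclic configuration $\sigma'$. Let $S\subset W$ be the set of cells whose coins were changed. The pair $(\sigma',S)$ determines $\sigma$, and
$$\Pr(\sigma)=\Pr(\sigma')\prod_{Z\in S}\frac{1-f(Z)}{f(Z)}. \tag{9}$$

Each chosen cycle meets the current set $W$, because otherwise it would be a cycle of $\sigma$. Thus every cell of $W$ can be reached from $Z_0$ inside $W$ along arrows of $\Phi$ and $\Psi$. Such a set of $k$ cells is encoded by a binary tree with $k$ vertices, and there are at most $4^k$ such trees. Hence there are at most $8^k$ possible pairs $(W,S)$ in which $W$ has $k$ cells.

**Step 5: many good cells are switched.** Put $\|W\|=\sum_{Z\in W}|Z|$. Let $b$ be the total size of the bad cells in $W$, and let $m$ be the number of good cells in $S$. Call a cell of $W$ *plain* if it is good, is not in $S$, and is not the terminal cell. The non-plain cells have total size at most $m+b+1$.

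Suppose the initial path has $g$ plain cells, and that its other cells have total size $s$. By (5) and the definition of a target, there is $z\in\mathcal T$ with
$$|z|\le2g+3s,\qquad z_1\ge g-3s.$$
Since $z_1\le|z|/4$, we get $g\le8s$. Since $|z|\ge n$, we get $\|W\|\ge n/3$.

On a later cycle, the height increments sum to zero. By (5), its number of forward arrows is at most three times the total size of its cells with non-forward arrows. Those cells are non-plain and new to $W$, while every plain cell on the cycle has a forward arrow. Summing over the path and the cycles gives
$$\|W\|\le9(m+b+1).$$

By (5), we can connect the cells of $W$ by adding at most $2|Z|$ blocks for each of the two arrows out of each $Z$. This gives a connected set $A\ni0$ of at most $5\|W\|$ blocks. Each hole of size at least $h$ lies in a single cell. So (3), with $k=5\|W\|\ge n$, yields
$$b\le5C_1\|W\|/r\le\|W\|/100,\qquad \sum_{Z\in W}Y_h(Z)\le5C_1\|W\|. \tag{10}$$
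Since $\|W\|\ge100$, it follows that $m\ge\|W\|/20$.

**Step 6: summation.** By (7) and (10), the product in (9) is at most
$$\big((2q)^{1/20}\kappa^{-C_2}\big)^{\|W\|}.$$
Choose $q$ so that the base is at most $1/32$. Sum (9) over $\sigma'$ and $(W,S)$, and then average over $(\Phi,\Psi)$. By (8),
$$\phi(0)\le\sum_{k\ge1}8^k\,32^{-\max(k,n/3)}\le2^{-n/3}.$$
Letting $\Lambda$ increase to $\mathbb Z^d$ proves (4).

Finally, $z_1(x)\le x\cdot\ell/L$ and $|z(x)|\ge|x|/(\sqrt d\,\tilde L)-1$. So for small $\epsilon$, every sufficiently distant $x$ with $x\cdot\ell\le\epsilon|x|$ satisfies $z_1(x)\le|z(x)|/4$. Thus (4) and Step 2 imply (2). ∎

*Proof of Theorem 1.* **1 implies 4.** If $\ell'$ is close to $\ell$, then $x\cdot\ell'<0$ implies $x\cdot\ell\le\epsilon|x|$. Apply (2).

**4 implies 3.** This is immediate.

**3 implies 2.** Take $\tilde L=L^2$. Let $\ell'$ range over $\ell$ and the unit vectors proportional to $\ell\pm\eta\ell_i$, $i\ge2$, where $\eta>0$ is small. By Markov's inequality and a union bound, the following holds outside an event of probability $Ce^{-cL^\gamma}$. For every $x\in Q$ and every such $\ell'$, the walk from $x$ leaves $\{y:|(y-x)\cdot\ell'|\le L/2\}$ on the negative side with quenched probability at most $e^{-cL^\gamma}$.

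Apply this at successive slab exits. After $CL$ positive exits the walk has left $Q$. So with annealed probability at least $1-Ce^{-cL^\gamma}$, we have $X_k\cdot\ell'\ge-L/2$ for all these $\ell'$ and all $k\le T_Q$. For large $L$ this forces $X_{T_Q}\cdot\ell\ge L$. Thus $\operatorname{err}(L,L^2)\le Ce^{-cL^\gamma}$.

**2 implies 1.** The function $\operatorname{err}(L,\cdot)$ is nonincreasing, and $L^{-6d}\le L^{-2}(70L^3)^{1-2d}$ for $L\ge70^{2d-1}$.

**Openness.** Suppose $\mu$ satisfies $(T)$. Choose $\kappa$ with $\mathbb P(\min_e\omega(0,e)\le\kappa)<\delta_d$. Then choose a box for which condition 1 holds strictly. The first inequality persists for nearby laws because its event is closed. The second persists because $1-\operatorname{err}$ is a sum, over finite paths, of nonnegative continuous functions of $\mu$. ∎

## 4. Deep traps are small

In this section we assume (2).

### Regeneration

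By (2), the walk visits only finitely many sites with $x\cdot\ell\le\epsilon|x|$. An irreducible recurrent chain visits every site. So the walk is transient, and $X_k\cdot\ell\to\infty$.

We recall the construction of [SZ]. Let $D=\inf\{k:X_k\cdot\ell<X_0\cdot\ell\}$. The first candidate time is the first time $X\cdot\ell\ge1$. A candidate fails if the walk later goes below its level. After a failure, the next candidate is the first time the level exceeds its maximum up to that failure by at least $1$. The first successful candidate is $\tau=\tau_1$, and iteration defines $\tau_2,\tau_3,\dots$

By [SZ], $P_0(D=\infty)>0$ and the translated path pieces between regeneration times are independent. All pieces but the first have the law of $(X_k)_{k\le\tau}$ under $\bar P$. These facts need only ellipticity; see [FK, Section 2].

Apply (2) at the origin and, by a union bound, at each possible exit point of $B_n$. This gives
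$$P_0\big(X_k\cdot\ell\le0\text{ for some }k\ge T_{B_n}\big)\le Ce^{-cn}. \tag{11}$$
So $M_D=\max_{k\le D}X_k\cdot\ell$ has an exponential tail on $\{D<\infty\}$. At each candidate time, the half-space ahead is unexplored. Hence for small $\lambda>0$,
$$E_0e^{\lambda X_\tau\cdot\ell}\le e^{2\lambda}\sum_{j\ge0}E_0\big[e^{\lambda(M_D+2)};D<\infty\big]^j<\infty.$$
Together with (2), this shows that $R=\max_{k\le\tau}|X_k|$ satisfies
$$P_0(R>n)\le Ce^{-cn}. \tag{12}$$

In particular $X_n/n\to v=\bar EX_\tau/\bar E\tau$, with $v=0$ if $\bar E\tau=\infty$. Put $\hat v=\bar EX_\tau/|\bar EX_\tau|$, so that $\hat v\cdot\ell>0$. Apply Cramér's bound and (12) to the first $\lfloor w/|\bar EX_\tau|\rfloor$ pieces. For each $\theta\in(0,1/2]$ and large $w$, this gives
$$P_0\big(X\text{ hits }B(w\hat v,\theta w)\text{ before leaving }B_{2w}\big)\ge1-e^{-c(\theta)w}. \tag{13}$$

### Localization of the Green function

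**Proposition 7.** There is $C_0$ such that, for every $K>0$ and all large $n$,
$$\mathbb P\big(G>e^{C_0n}G_n\big)\le e^{-Kn}.$$

*Proof.* The function $u(x)=P_{x,\omega}(H_0=\infty)$ is harmonic off $0$. The walk from $0$ leaves $B_n$ before returning to $0$ with probability $1/G_n$. So for each $1\le k\le n$, some site $y$ with $|y|=k$ is hit before returning to $0$ with probability at least $1/(|B_n|G_n)$. Therefore
$$\frac1G\ge\frac{\min_{|y|=k}u(y)}{|B_n|G_n}. \tag{14}$$
It suffices to find, with probability at least $1-e^{-Kn}$, a value of $k$ for which this minimum is at least $e^{-Cn}$. Here $C$ must not depend on $K$. The constants $C_3,\dots,C_6$ below do not depend on $K$.

**Local events.** Put $w=\lfloor n^{1/(2d+2)}\rfloor$. We will choose $A\ge2$ large and $\kappa'\le\kappa$ small, both depending on $K$. Put $\theta=1/A$ and $C_3=3^d+2$. For sites $y,y'$, fix a coordinatewise monotone connected path $\Gamma_{yy'}$ from $y$ to $y'$ with $|y-y'|+1$ sites.

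Call $x$ *regular* if both of the following hold:

- $|\bar\Gamma_{yy'}|\le C_3\max(|y-y'|+1,\theta w)$ for all $y,y'\in B(x,2w)$;
- with quenched probability at least $1/2$, the walk from $x$ hits $B(x+w\hat v,\theta w)$ before leaving $B(x,2w)$.

Call $x$ *passable* if no $\kappa'$-hole of size at least $w$ meets $B(x,3w)$. Here $\kappa'$-holes are defined with $\kappa'$ in place of $\kappa$.

Both properties depend only on the environment in $B(x,C_4w)$. By Lemma 4 and (13), $x$ is irregular with probability at most $e^{-\beta w}$, for some $\beta=\beta(\theta)>0$. It is impassable with probability at most $e^{-\beta'w}$, where $\beta'$ can be made arbitrarily large by decreasing $\kappa'$.

Let $|x|\ge cn$ and $|y-x|\le2w$. For large $n$, Lemma 5(b) gives
$$u(x)\ge u(y)\cdot\begin{cases}
e^{-w^{d+1}}&\text{if $x$ is passable},\\
e^{-C_5w}&\text{if $x$ is regular},\\
e^{-C_5\theta w}&\text{if $x$ is regular and }|y-x-w\hat v|\le1.
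\end{cases} \tag{15}$$
For the first line, use $\Gamma=B(x,2w)$ and the threshold $\kappa'$. For the second, use $\Gamma_{xy}$. For the third, first run the walk to a site $y'\in B(x+w\hat v,\theta w)$, and then use $\Gamma_{y'y}$.

The probability that $B_{(A+2)n}$ contains $j$ irregular sites at mutual distances greater than $2C_4w$ is at most
$$|B_{(A+2)n}|^je^{-\beta wj}\le e^{-\beta wj/2}.$$
The same bound holds for impassable sites, with $\beta'$. By taking maximal separated sets, we see that the following holds in $B_{(A+2)n}$ with probability at least $1-2e^{-2Kn}$:

- the irregular sites are covered by at most $4Kn/(\beta w)$ balls of radius $2C_4w$;
- the impassable sites are covered by at most $4Kn/(\beta'w)$ such balls.

**Routes.** Fix $e\in U$ not parallel to $\hat v$. Let $x_{k,i}$ be a nearest lattice point to $ke+iw\hat v$, for $0\le i\le I=\lfloor An/w\rfloor$. *Route $k$* consists of the sphere $\{|x|=k\}$ and the ray $\{x_{k,i}:0\le i\le I\}$.

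Let $k$ range over the multiples of $C_6w$ in $[n/2,n]$. Choose the integer $C_6$ so large that a ball of radius $2C_4w$ meets at most one of the spheres and at most one of the rays. There are at least $n/(3C_6w)$ routes. They lie in $B_{(A+2)n}$, at distance at least $cn$ from $0$.

The endpoints satisfy $x_{k,I}\cdot\ell\ge(A\hat v\cdot\ell-2)n$. By (2) and Markov's inequality, we can choose $A$ so that $u\ge1/2$ at all endpoints, with probability at least $1-e^{-2Kn}$.

Choose $\kappa'$ so that $\beta'\ge48C_6K$. Then at most $n/(6C_6w)$ routes contain an impassable site. At least $n/(6C_6w)$ routes remain. One of them meets at most $48C_6K/\beta$ of the balls covering the irregular sites. This route is entirely passable and has only $O(w^d)$ irregular sites.

Start from any $y$ on its sphere. Move along the sphere to $ke$ through distinct sites, in at most $Cn/w$ steps of length at most $w$. Then follow the ray. Multiplying the bounds (15) gives
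$$-\log u(y)\le\frac{Cn}{w}\,C_5w+\frac{An}{w}\,C_5\theta w+O(w^{2d+1})+\log2 .$$
The first two terms sum to $(C+1)C_5n$, independently of $K$. The rest is $o(n)$. Now apply (14). ∎

## 5. Proof of Theorem 2

Once a site is hit, the number of visits to it before leaving a given set is geometric. A geometric variable with mean $g\ge1$ is at least $g/2$ with probability at least $1/2$. Its $p$-th moment is at most $C_pg^p$. Writing $T_{B_n}$ as a sum of numbers of visits, we get
$$\mathbb EG_n^p\le2^{p+1}E_0T_{B_n}^p,\qquad E_0T_{B_n}^p\le C_p|B_n|^{p+1}\,\mathbb EG_{2n}^p. \tag{16}$$

The *moment exponent* of a variable $Y\ge1$ is
$$\sup\{p\ge0:EY^p<\infty\}=\liminf_{s\to\infty}\frac{-\log P(Y>s)}{\log s}.$$

**The moment exponent of $G$ is $p_*$.** If $\mathbb EG^p<\infty$, then $p\le p_*$ by (16). Conversely, let $0<p<p_*$. Then $\mathbb EG_n^p\le e^{an}$ for some $a$. Take $n=\lceil\eta t\rceil$ with $\eta>0$. For large $t$, Proposition 7 gives
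$$\mathbb P(G>e^t)\le e^{-Kn}+e^{an-p(t-C_0n)}.$$
Taking $\eta$ small and then $K$ large shows that the exponent of $G$ is at least $p$.

**Upper bound on $\tau$.** If $\tau>s$, then either $R>n$, or some site of $B_n$ is visited at least $s/|B_n|$ times. By (12) and the geometric tail of the number of visits,
$$P_0(\tau>s)\le Ce^{-cn}+|B_n|\Big(Ce^{-n}+\mathbb P\Big(G>\frac{s}{n|B_n|}\Big)\Big). \tag{17}$$

**Lower bound on $\tau$.** We show that a trap can be entered from below, at polynomial cost and without backtracking.

List the sites of $B_n$ as $y_1,y_2,\dots$ in nondecreasing order of $y\cdot\ell$, and let $y_m=0$. Put $A_i=\{y_j:j\ge i\}$. Let $g_i$ be the quenched expected number of visits from $0$ to $0$ before $T_{A_i}$. Then $g_1=G_n$ and $g_{m+1}=0$. For $i\le m$, counting the visits made after hitting $y_i$ gives
$$g_i-g_{i+1}=P_{0,\omega}(H_{y_i}<T_{A_i})\,P_{y_i,\omega}(H_0<T_{A_i})\,g_i.$$
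For some $i$ this difference is at least $G_n/|B_n|$. Since $g_i\le G_n$, for that $i$ we have
$$P_{y_i,\omega}(H_0<T_{A_i})\ge1/|B_n|,\qquad g_i\ge G_n/|B_n|.$$

Let $\xi=D\wedge T_{B(X_0,2n)}$. Starting from $y_i$, we have $\xi\ge T_{A_i}$. Summing over the possible sites $y_i$ and using translation invariance gives
$$\mathbb P(G_n>s)\le2|B_n|^2\,P_0\big(\xi\ge s/(2|B_n|)\big).$$

Restart the walk when $X\cdot\ell$ first reaches or exceeds $n$. The half-space ahead is unexplored, so the restarted $\xi$ has the same annealed law as $\xi$. Unless $X_\tau\cdot\ell\ge n$, its time interval is contained in $[\tau_1,\tau_{Cn}]$. Thus
$$P_0(\xi\ge t)\le Ce^{-cn}+Cn\,\bar P\big(\tau\ge t/(Cn)\big).$$
Also $G\le G_n+G\,P_{0,\omega}(X\text{ visits }0\text{ after }T_{B_n})$. So $\mathbb P(G>2G_n)\le Ce^{-cn}$ by (11). Altogether,
$$\mathbb P(G>2s)\le Ce^{-cn}+Cn^{2d+1}\,\bar P\big(\tau\ge s/(Cn^{d+1})\big). \tag{18}$$

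**Part (a).** In (17) and (18), take $n=\lceil A\log s\rceil$ with $A$ arbitrarily large. Since $\bar P\le CP_0$, the moment exponents of $G$, of $\tau$ under $P_0$, and of $\tau$ under $\bar P$ coincide. All three equal $p_*$.

**Part (b).** The statements on speed follow from $v=\bar EX_\tau/\bar E\tau$.

For $0<p<\min(1,p_*)$, subadditivity of $x^p$ and the strong law give $\tau_k^p=O(k)$. For $p>p_*$, the Borel–Cantelli lemma gives $\tau_{k+1}-\tau_k>k^{1/p}$ infinitely often. Since also $\tau_k\ge k$,
$$\limsup_k\frac{\log\tau_k}{\log k}=\max(1,1/p_*)\quad\text{almost surely}.$$
Finally, $|X_n|/k\to|\bar EX_\tau|$ uniformly over $\tau_k\le n<\tau_{k+1}$. This proves (b).

**Part (c).** Bouchet, Sabot and dos Santos [BSS, Theorem 1.1] prove the quenched functional central limit theorem, with deterministic nondegenerate covariance, for directionally transient walks in elliptic i.i.d. environments with $d\ge2$. It is enough that $R$ has an exponential moment and that $E_0[\tau^2\log^m\tau]<\infty$ for some $m>2$. These hypotheses hold when $p_*>2$. The quenched theorem implies the annealed one.

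Now let $p_*<2$. If $v=0$, the fact that $\inf_kX_k\cdot\ell>-\infty$ rules out a nondegenerate Brownian limit.

Suppose $v\ne0$. By (a), $k\bar P(\tau>\sqrt k)\to\infty$ along a subsequence. Along it, with probability tending to one, some piece among the first $k$ lasts longer than $\sqrt k$, while $\tau_k\le Ck$ and all these pieces have radius at most $C\log k$. Then $X_j-jv$ changes by order $\sqrt k$ within $\sqrt k$ steps. This rules out a continuous annealed limit, and hence also the quenched theorem. ∎

### Explicit criteria

**Proposition 8.**

(a) Let $\alpha(e)\ge0$ for $e\in U$. Suppose that $\mathbb E\prod_{e'\ne e}\omega(0,e')^{-\alpha(e')}<\infty$ for each $e$. Then
$$p_*\ge2\sum_e\alpha(e)-\max_e\big(\alpha(e)+\alpha(-e)\big).$$

(b) If $\mathbb E\big[(\max_i\omega(0,s_ie_i))^{-p}\big]<\infty$ for some signs $s_1,\dots,s_d$, then $p_*\ge p$.

Part (a) is the criterion of [CR, BRS], with zero exponents now allowed. Part (b) is the corner criterion of [FK], now without $(E)_0$.

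*Proof.* By (16), it suffices to bound $\mathbb EG_n^p$ exponentially in $n$.

(a) Let $p$ be the right-hand side; we may assume $p>0$. Fix $e$. Take the straight rays to $B_n^c$ from $0$ in the directions $e'\ne e$, and from $e$ in the directions $e'\ne-e$. They are disjoint apart from their starting points. Give a ray $\pi$ of direction $e'$ the weight $\alpha_\pi=\alpha(e')$. The total weight is at least $p$.

Let $\omega(\pi)$ be the product of the transition probabilities along $\pi$. On the event $\omega(0,e)\ge1/(2d)$, we have $G_n\le2d/\omega(\pi)$ for every ray. Hence $G_n^p\le C\prod_\pi\omega(\pi)^{-\alpha_\pi}$ on that event. By independence, the product has expectation at most $C^n$. Sum over $e$.

(b) From each site, follow the most likely of the directions $s_ie_i$. This path never revisits a site, so its successive transition probabilities are i.i.d. It leaves $B_n$ within $dn+1$ steps. ∎

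## 6. Proof of Theorem 3

Fix a probability vector with positive entries and positive drift in direction $\ell$. Call sites carrying this vector *ordinary*. The homogeneous ordinary environment satisfies $(T)$. By the openness in Theorem 1, there is $\eta>0$ such that $(T)$ holds for every elliptic law under which a site is ordinary with probability at least $1-\eta$. All laws below have this property.

### Parts (a) and (b)

Let $m_j\ge3$ be nondecreasing integers, and put $k_j=m_j^2$. Choose $\epsilon_1>0$ very small. For $j\ge2$, choose $\epsilon_j>0$ with
$$\epsilon_j^{1/k_j}\le\epsilon_{j-1}^{\,jk_{j-1}}.$$
For each $j$, introduce two types of sites.

- A *wall of index $j$* occurs with probability $\epsilon_j^{m_j}$. It gives mass $\epsilon_j^{k_j}$ to each direction other than $e_1$, and the rest to $e_1$.
- A *slope of index $j$* occurs with probability $\epsilon_j^{1/k_j}$. It gives mass $\epsilon_j$ to $e_1$, mass $\epsilon_j^{k_j}$ to each direction other than $\pm e_1$, and the rest to $-e_1$.

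All other sites are ordinary. For small $\epsilon_1$, walls and slopes have total probability at most $\eta$.

**Long traps.** Drop the index $j$. With probability $\epsilon^{m+1}$, the origin is a wall and $e_1,2e_1,\dots,ke_1$ are slopes, all of this index. We bound the probability of leaving this segment before returning to $0$.

The first step leaves the segment with probability at most $2d\epsilon^k$. On the slopes, the drift in direction $e_1$ is at most $-1/2$. So the walk from $e_1$ takes at most two steps on average before it hits $0$ or leaves the segment. It therefore leaves sideways with probability at most $4d\epsilon^k$. By gambler's ruin, it leaves through $(k+1)e_1$ with probability at most $(2\epsilon)^k$.

Hence $G\ge c(2\epsilon)^{-k}$ on this event, and
$$\mathbb EG^p\ge c^p\,\epsilon_j^{m_j+1}(2\epsilon_j)^{-pk_j}\quad\text{for every }j.$$
By Theorem 2,
$$p_*\le\lim_j\frac{m_j+1}{m_j^2}\le\frac49. \tag{19}$$
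In particular the speed is zero.

**Exit from a fixed cube.** Consider the cube $\{1,\dots,n\}^d$, and let $J$ be the largest index occurring in it. If $J=1$, or if all its sites are ordinary, the quenched moments of the exit time $T$ are bounded.

Suppose $J\ge2$. If the cube contains a wall of index $J$, every step in direction $e_1$ has probability at least $\epsilon_J$. Otherwise it contains a slope of index $J$, and every step in direction $-e_1$ has probability at least $\epsilon_{J-1}^{k_{J-1}}$. From any site, $n$ steps in one direction leave the cube. Consequently
$$E_xT^p\le C+C\sum_{j\ge2}\Big(\epsilon_j^{\,m_j-np}+\epsilon_{j-1}^{\,(j-np)k_{j-1}}\Big).$$
This is finite when $np<\lim_jm_j$.

For (a), take a constant sequence $m_j=m>np$. Then $(E)_0$ holds with any $\alpha<m^{-4}$. For (b), take $m_j=j+2$ and use (19). ∎

### Part (c)

In $\mathbb Z^3\subset\mathbb Z^d$, let
$$A=\{(0,0,0),(0,1,0),(0,0,1),(0,1,1),(-1,0,0),(-1,1,0),(1,0,0),(1,0,1)\}.$$
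For $x\in A$ put $O_x=\{e\in U:x+e\in A\}$. Writing $\pm i$ for $\pm e_i$, these sets are, in order,
$$\{\pm1,+2,+3\},\ \{-1,-2,+3\},\ \{+1,+2,-3\},\ \{-2,-3\},$$
$$\{+1,+2\},\ \{+1,-2\},\ \{-1,+3\},\ \{-1,-3\}.$$

A site is ordinary with probability $1-\eta$. Otherwise it receives a uniformly chosen type $x\in A$ and a variable $\varphi\in(0,1/(4d)]$ with distribution function $(4dt)^{\beta_x}$. Here $\beta_0=1/30$, and $\beta_x=2/15$ for $x\ne0$. Each direction outside $O_x$ gets mass $\varphi$. The remaining mass is shared equally among $O_x$.

With probability $ct^{29/30}$, every $x\in A$ has type $x$ and $\varphi\le t$. On this event each step leaves $A$ with probability at most $2dt$. So $E_0T_{B_1}^p=\infty$ for $p>29/30$. Thus $p_*<1$, and the speed is zero.

To bound the mean exit time from $\{0,1\}^d$, it suffices to bound the mean of the killed Green function at $(y,y)$ for each vertex $y$. Call a step *easy* if it starts from an ordinary site, or if its direction lies in $O_x$ for the type $x$ of its starting site. Easy steps have probability at least $c$. If a path of easy steps leads from $y$ out of the hypercube, the Green function at $(y,y)$ is bounded by a constant.

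Otherwise, consider the face through $y$ spanned by $e_1,e_2,e_3$. Every vertex reachable from $y$ by easy steps is non-ordinary, and its whole set $O_x$ points into this face. In particular its type is not $0$. The list of types then forces the following easy directions at any reachable vertex.

| Vertex | 111 | 110 | 010 | 000 | 100 | 101 | 001 | 011 |
|---|---|---|---|---|---|---|---|---|
| Forced directions | −3 | −1, +3 | +1, −2 | +1, +2 | −1, +3 | −1, −3 | +1, +2 | −2 |

These steps join consecutive columns in both directions. So all eight vertices are reachable, and none has type $0$. Leaving through the vertex with the largest $\varphi$ bounds the Green function by $C/\max\varphi$. The maximum is over eight independent variables of exponent $2/15$. Since $8\cdot2/15>1$, this bound is integrable. ∎
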